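\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,fullpage}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sphere}{\mathbb{S}^{d-1}}
\newcommand{\sK}{\mathcal{K}^d}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Superminimal measures of symmetry of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A measure of central symmetry is superminimal if a Minkowski sum is
  never less symmetric than the less symmetric of its two summands. We
  settle the problem, going back to Gr\"unbaum, of whether this can
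  hold strictly, with equality only if the summands have the same
  shape or are both symmetric. An affine invariant measure with this
  property exists if and only if the dimension is two. A similarity
  invariant one exists in every dimension.

  A duality theorem identifies all comparisons between convex bodies
  that are forced by superminimality and affine invariance. We also
  show that the Kovner--Besicovitch, Estermann and Winternitz measures
  are not superminimal in any dimension, and that the difference body
  measure is superminimal only in the plane.
\end{abstract}

\section{Introduction}

Fix $d\geq2$, and let $\sK$ be the family of \emph{convex bodies} in
$\R^d$, that is, compact convex sets with interior points, equipped
with the Hausdorff metric. A set is called \emph{symmetric} if it has
a centre of symmetry. A \emph{measure of symmetry} is a continuous
function $F:\sK\to[0,1]$ which is invariant under similarities and
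satisfies
\begin{displaymath}
  F(K)=1\quad\text{if and only if $K$ is symmetric.}
\end{displaymath}
It is \emph{affine invariant} if it is unchanged by all invertible
affine maps. The systematic study of such functions starts with
Gr\"unbaum's survey \cite{gru63}; see \cite{toth15} for a modern
account.

Minkowski addition averages shapes, so it should not create
asymmetry. The measure $F$ is said to be \emph{superminimal} if
\begin{equation}
  \label{eq:supermin}
  F(K+L)\geq\min\{F(K),F(L)\},\quad K,L\in\sK.
\end{equation}
The standard example is Minkowski's measure $1/s(K)$, where $s(K)$ is
the least $s>0$ such that $sK$ contains a translate of $-K$. It is
classical that $1\leq s(K)\leq d$, and that $s(K)=d$ exactly for
simplices, see \cite{gru63,klee53}.

Equality in \eqref{eq:supermin} is automatic if both bodies are
symmetric, or if they are \emph{homothetic}, meaning that $L=tK+x$
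with $t>0$. Call a superminimal measure \emph{strictly superminimal}
if there are no other cases of equality. Condition
\eqref{eq:supermin} and the question whether it can be met strictly go
back to \cite{gru63}, where the strict property appears under the name
of superadditivity. The formulation is recalled here rather than
quoted. Equality might also be permitted for all similar pairs, or
even for all affinely equivalent pairs, and the following theorem
gives the same answer under each of these three readings.

\begin{theorem}
  \label{thr:main}
  \begin{enumerate}[i)]
  \item If $d=2$, there is a strictly superminimal affine invariant
    measure of symmetry.
  \item If $d\geq3$, there are two nonsymmetric polytopes $K,L\in\sK$
    which are not affinely equivalent and satisfy
    \begin{displaymath}
      F(K)=F(L)=F(K+L)
    \end{displaymath}
    for every superminimal affine invariant measure of symmetry $F$.
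  \item For every $d\geq2$, there is a strictly superminimal
    similarity invariant measure of symmetry which vanishes exactly on
    simplices.
  \end{enumerate}
\end{theorem}

The proofs are elementary. Section~\ref{sec:functionals} obtains
superminimal functions by comparing a sublinear functional of convex
bodies with a superlinear one, and Section~\ref{sec:strict} derives
parts i) and iii) in this way. The measure in i) is the classical ratio
of the area of a body to the area of its central symmetral. Its
superminimality follows from the Fourier series for the area, and so
may have been noticed before, although we know of no reference.

Section~\ref{sec:affine} deals with affine invariant measures in
general dimension. The relevant objects are Minkowski classes, that
is, closed families of convex sets that are stable under addition and
under a group of linear maps. For these classes and their study by
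separation arguments, see \cite[Ch.~3]{schn14} and
\cite{schn:schus07}. We prove part ii), show that the obstruction
persists for smooth bodies, and construct an affine invariant measure
with a weaker equality condition in terms of planar projections.
Section~\ref{sec:classical} decides superminimality for four classical
measures defined by volumes.

Throughout, $V$ is the volume, $B$ is the unit ball, $e_1,\dots,e_d$
is the standard basis, and $K|E$ is the orthogonal projection of $K$
on a subspace $E$.

\section{Sublinear and superlinear functionals}
\label{sec:functionals}

\subsection{Even and odd parts of the support function}

The support function $h(K,u)=\max\{\langle x,u\rangle:\;x\in K\}$ is
additive and positively homogeneous in $K$. It splits as
\begin{equation}
  \label{eq:split}
  h(K,u)=h(\Delta K,u)+o(K,u),
\end{equation}
where $\Delta K=\frac12(K+(-K))$ is the \emph{central symmetral} of
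$K$, and
\begin{displaymath}
  o(K,u)=\tfrac12\big(h(K,u)-h(K,-u)\big).
\end{displaymath}
The body $K$ is symmetric about $x$ if and only if
$o(K,u)=\langle x,u\rangle$ for all $u$.

We use two further standard facts, see \cite{schn14}. The
Brunn--Minkowski inequality states that
\begin{equation}
  \label{eq:bm}
  V(K+L)^{1/d}\geq V(K)^{1/d}+V(L)^{1/d},\quad K,L\in\sK,
\end{equation}
with equality only for homothetic bodies. Simplices are
indecomposable: if $K,L\in\sK$ and $K+L$ is a simplex, then $K$ and
$L$ are homothetic to it.

\subsection{Ratios}

A functional $p:\sK\to[0,\infty)$ with $p(tK)=tp(K)$ for $t>0$ is
called \emph{sublinear} if $p(K+L)\leq p(K)+p(L)$ for all $K$ and $L$,
and \emph{superlinear} if the reverse inequality holds.

\begin{lemma}
  \label{lemma:ratio}
  Let $p$ be sublinear and $w$ superlinear, with $p+w>0$. Then
  $F=w/(w+p)$ satisfies \eqref{eq:supermin}. If both sides of
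  \eqref{eq:supermin} equal $m\in(0,1)$, then $p$ and $w$ are positive
  at $K$ and $L$, and
  \begin{equation}
    \label{eq:equality}
    p(K+L)=p(K)+p(L),\qquad w(K+L)=w(K)+w(L),\qquad
    \frac{p(L)}{p(K)}=\frac{w(L)}{w(K)}.
  \end{equation}
\end{lemma}
\begin{proof}
  Put $m=\min\{F(K),F(L)\}$ and $\Phi=(1-m)w-mp$. Then
  $\Phi=(w+p)(F-m)$, and
  \begin{displaymath}
    \Phi(K+L)\geq\Phi(K)+\Phi(L)\geq0,
  \end{displaymath}
  which is \eqref{eq:supermin}. If $F(K+L)=m\in(0,1)$, both
  inequalities become equalities. The first one gives the additivity
  of $p$ and $w$ on this pair. The second one gives $(1-m)w=mp$ at $K$
  and at $L$, and so the remaining claims.
\end{proof}

\section{Strictly superminimal measures}
\label{sec:strict}

\subsection{The plane}

The \emph{difference body measure} is defined by
\begin{displaymath}
  F_\Delta(K)=\frac{V(K)}{V(\Delta K)}.
\end{displaymath}
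By \eqref{eq:bm} applied to $K$ and $-K$, it is an affine invariant
measure of symmetry in every dimension. The next result proves
Theorem~\ref{thr:main}~i).

\begin{theorem}
  \label{thr:plane}
  If $d=2$, then $F_\Delta$ is strictly superminimal.
\end{theorem}
\begin{proof}
  Regard $h(K,\cdot)$ as a function of the polar angle, with the
  Fourier series $a_0+\sum_{k\geq1}(a_k\cos k\varphi+b_k\sin k\varphi)$.
  Hurwitz's formula
  \begin{displaymath}
    V(K)=\pi a_0^2-\frac{\pi}{2}\sum_{k\geq2}(k^2-1)(a_k^2+b_k^2)
  \end{displaymath}
  holds for all planar convex bodies, see \cite[Ch.~4]{groe96}.
  Passing to $\Delta K$ deletes the terms with odd $k$. Hence,
  $V(\Delta K)-V(K)=\|c(K)\|^2$, where
  \begin{displaymath}
    c(K)=\Big(\sqrt{\tfrac{\pi}{2}(k^2-1)}\;(a_k,b_k)\Big)_{k=3,5,7,\dots}
    \in\ell^2.
  \end{displaymath}
  The map $c$ is additive and positively homogeneous, so that
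  $p(K)=\|c(K)\|$ is sublinear. The functional
  $w(K)=V(\Delta K)^{1/2}$ is positive, and it is superlinear by
  \eqref{eq:bm}. Since $F_\Delta=1-(p/w)^2$ is a strictly increasing
  function of $w/(w+p)$, Lemma~\ref{lemma:ratio} yields
  \eqref{eq:supermin}.

  Assume that equality holds and that $K$ and $L$ are not both
  symmetric. Then \eqref{eq:equality} applies; let $t$ be the common
  value of the two ratios there. The equality case of \eqref{eq:bm}
  gives $\Delta L=t\Delta K$, as both bodies are centred at the
  origin. The equality case of the triangle inequality in $\ell^2$
  gives $c(L)=tc(K)$, meaning that $o(L,\cdot)-t\,o(K,\cdot)$ is a
  linear function. By \eqref{eq:split}, $L$ is a translate of $tK$.
\end{proof}

\subsection{Similarity invariant measures}

\begin{proof}[Proof of Theorem~\ref{thr:main}~iii)]
  Define
  \begin{align*}
    p(K)&=\min_{x\in\R^d}\;\max_{u\in\Sphere}
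    |o(K,u)-\langle x,u\rangle|,\\
    r(K)&=\max_{x\in\R^d}\;\min_{u\in\Sphere}
    \big(d\,h(K,u)-h(K,-u)-\langle x,u\rangle\big).
  \end{align*}
  Both functionals are continuous, positively homogeneous and
  invariant under isometries. The first one is sublinear and vanishes
  exactly on symmetric bodies. The second one is the largest $r$ such
  that $dK$ contains a translate of $-K+rB$. It is nonnegative since
  $s(K)\leq d$, and adding two such inclusions shows that it is
  superlinear.

  If $s=s(K)<d$, then $dK=sK+(d-s)K$ shows that $r(K)>0$. Conversely,
  if $r(K)>0$, then a translate of $-K$ lies in the interior of $dK$,
  whence $s(K)<d$. Thus, $r$ vanishes exactly on simplices.

  Let $v=V^{1/d}$ and $w=\sqrt{rv}$. By \eqref{eq:bm} and the
  Cauchy--Schwarz inequality,
  \begin{equation}
    \label{eq:w}
    w(K+L)\geq\sqrt{(r(K)+r(L))(v(K)+v(L))}\geq w(K)+w(L).
  \end{equation}
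  No simplex is symmetric, so $p+w>0$. By Lemma~\ref{lemma:ratio},
  $F=w/(w+p)$ is a superminimal measure of symmetry, and it vanishes
  exactly on simplices.

  Assume that both sides of \eqref{eq:supermin} equal $m$. If $m=1$,
  both bodies are symmetric. If $m=0$, then $K+L$ is a simplex, and so
  $K$ and $L$ are homothetic. If $m\in(0,1)$, then \eqref{eq:w} holds
  with equalities and $r(K)+r(L)>0$. This forces $v(K+L)=v(K)+v(L)$,
  and again $K$ and $L$ are homothetic.
\end{proof}

\section{Affine invariant measures}
\label{sec:affine}

\subsection{Duality}

For a non-empty compact convex set $K\subset\R^d$, let $\sM(K)$ be the
closure in the Hausdorff metric of the family of sums
\begin{equation}
  \label{eq:sums}
  C+A_1K+\cdots+A_nK,\quad n\geq0,
\end{equation}
where $C$ is a symmetric compact convex set and $A_1,\dots,A_n$ are
linear maps of $\R^d$ into itself. It is essential that these maps may
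be singular.

\begin{theorem}
  \label{thr:dual}
  Let $K,L\in\sK$. Then $F(L)\geq F(K)$ for every superminimal affine
  invariant measure of symmetry $F$ if and only if $L\in\sM(K)$.
\end{theorem}
\begin{proof}
  \textsl{Sufficiency.} Replacing $C$ by $C+\eps B$ and $A_j$ by
  $A_j+\eps I$, we approximate $L$ by sums \eqref{eq:sums} in which
  $C$ is a convex body and all $A_j$ are invertible. Then $F(C)=1$ and
  $F(A_jK)=F(K)$. Repeated use of \eqref{eq:supermin} shows that $F$
  is at least $F(K)$ on such sums, and the claim follows by
  continuity.

  \smallskip
  \noindent
  \textsl{Necessity.} The support functions of the sets from $\sM(K)$
  form a closed convex cone in $C(\Sphere)$ that contains all linear
  functions. If $L\notin\sM(K)$, the Hahn--Banach theorem provides a
  finite signed measure $\mu$ on $\Sphere$ such that
  \begin{displaymath}
    \Lambda(M)=\int_{\Sphere}h(M,u)\,\mu(du)
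  \end{displaymath}
  is nonpositive on $\sM(K)$ and positive at $L$. In particular,
  $\Lambda$ is translation invariant. Denoting the mean width by $b$,
  let
  \begin{displaymath}
    g(M)=\max_{A\neq0}\frac{\max\{\Lambda(AM),0\}}{b(AM)},\quad M\in\sK.
  \end{displaymath}
  The denominator is positive, since $M$ has interior points. The
  ratio does not change if $A$ is multiplied by a positive number, so
  the maximum can be taken over the compact set $\{\|A\|=1\}$. Thus,
  $g$ is continuous, and it is clearly affine invariant. For a fixed
  $A$, the numerator is sublinear and the denominator is additive in
  $M$, whence
  \begin{displaymath}
    g(M+M')\leq\max\{g(M),g(M')\}.
  \end{displaymath}
  Furthermore, $g$ vanishes at $K$ and on all symmetric bodies, while
  $g(L)>0$. For each $\eps>0$,
  \begin{displaymath}
    F(M)=\min\big\{(1+g(M))^{-1},\,s(M)^{-\eps}\big\}
  \end{displaymath}
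  is therefore a superminimal affine invariant measure of symmetry. If
  $\eps$ is small, then $F(K)=s(K)^{-\eps}>(1+g(L))^{-1}\geq F(L)$.
\end{proof}

\subsection{Unavoidable cases of equality}

Let $d\geq3$, and identify $\R^2$ with the span of $e_1$ and $e_2$.
For a planar convex body $T\subset\R^2$, let
\begin{displaymath}
  \sC(T)=\big\{K\in\sK:\; K\in\sM(T),\;
  K|\R^2\;\text{is homothetic to}\;T\big\}.
\end{displaymath}

\begin{proposition}
  \label{prop:constant}
  The family $\sC(T)$ is closed under Minkowski addition, and each
  superminimal affine invariant measure of symmetry is constant on it.
  If $T$ is not symmetric, then no member of $\sC(T)$ is symmetric.
\end{proposition}
\begin{proof}
  Both defining conditions are preserved by addition. Let
  $K,L\in\sC(T)$. Since $T$ is a translate of a linear image of $K$,
  we have $L\in\sM(T)\subset\sM(K)$. Similarly, $K\in\sM(L)$, so that
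  $F(K)=F(L)$ by Theorem~\ref{thr:dual}. The last claim holds because
  projections of symmetric sets are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}~ii)]
  Consider the triangles $T=\co\{0,e_1,e_2\}$ and
  $T'=\co\{0,e_1,e_2+e_3\}$, and let
  \begin{displaymath}
    K=T+[0,e_3]+\cdots+[0,e_d],\qquad L=K+T'.
  \end{displaymath}
  As $T'$ is a linear image of $T$, both bodies belong to $\sM(T)$.
  Their projections on $\R^2$ are $T$ and $2T$. Hence, $K$, $L$ and
  $K+L$ belong to $\sC(T)$, and Proposition~\ref{prop:constant}
  applies.

  The edge directions of a sum of polytopes are precisely the edge
  directions of the summands. Thus, $K$ has $d+1$ of them, namely,
  $e_1,\dots,e_d$ and $e_2-e_1$. The polytope $L$ has two more,
  $e_2+e_3$ and $e_2+e_3-e_1$, and so it is not affinely equivalent to
  $K$.
\end{proof}

Restricting the problem to smooth bodies does not remove the
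obstruction.

\begin{example}[Smooth bodies]
  \label{ex:smooth}
  Let $T$ be a nonsymmetric planar body of class $C^\infty_+$. This
  means that its support function is infinitely differentiable away
  from the origin, and that its Hessian at $u\neq0$ vanishes only in
  the direction of $u$. Let $Z$ be a bounded random $(d-2)\times2$
  matrix, and put $Ax=(x,Zx)$ for $x\in\R^2$. The selection
  expectation $K_Z=\E(AT)$, see \cite[Sec.~2.1]{mol17}, has the
  support function
  \begin{equation}
    \label{eq:KZ}
    h(K_Z,(u,y))=\E\,h(T,u+Z^\top y),\quad u\in\R^2,\;y\in\R^{d-2}.
  \end{equation}
  It is a limit of finite sums of linear images of $T$, and
  $K_Z|\R^2=T$.

  Assume that $Z$ has a $C^\infty$ density with compact support. Near
  a point with $y=0$ and $u\neq0$, the argument $u+Z^\top y$ stays
  away from the origin, so \eqref{eq:KZ} is smooth there. Near a point
  with $y_j\neq0$, use $u+Z^\top y$ as an integration variable in place
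  of the $j$th row of $Z$. This moves the dependence on $(u,y)$ to the
  smooth density and the Jacobian. Thus, \eqref{eq:KZ} is smooth away
  from the origin.

  If $v,v'\in\R^d$ are linearly independent, then
  $\det(A^\top v,A^\top v')$ is a nonzero polynomial in $Z$, because
  the kernels of the maps $A^\top$ form a dense set of
  $(d-2)$-dimensional subspaces. Hence, $A^\top v$ and $A^\top v'$ are
  a.s.\ linearly independent. Fatou's lemma applied to second
  differences shows that the second derivative of \eqref{eq:KZ} at $v$
  in the direction $v'$ is positive. Therefore, $K_Z$ is a member of
  $\sC(T)$ of class $C^\infty_+$.

  Finally, let $Z_0$ be independent of $Z$ and uniformly distributed
  on a finite set of matrices which contains zero and whose ranges
  span $\R^{d-2}$. Then $K_{Z_0}$ is a convex body. Being a finite sum
  of planar sets, it is not strictly convex. The $C^\infty_+$ bodies
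  $K_{Z_0+\eps Z}$ converge to it as $\eps\downarrow0$. Since affine
  equivalence classes are closed in $\sK$, these bodies represent
  infinitely many such classes. By Proposition~\ref{prop:constant},
  any two of them give equality in \eqref{eq:supermin} for every
  superminimal affine invariant $F$.
\end{example}

\subsection{An equality condition in terms of projections}

Any two bodies from $\sC(T)$ have homothetic projections on a plane.
For a suitable measure, this is a necessary condition for equality.

\begin{theorem}
  \label{thr:proj}
  Let
  \begin{displaymath}
    F_*(K)=\min_{E}F_\Delta(K|E),
  \end{displaymath}
  where $E$ runs through the two-dimensional linear subspaces of
  $\R^d$ and $F_\Delta$ is computed in $E$. Then $F_*$ is a
  superminimal affine invariant measure of symmetry. If equality holds
  in \eqref{eq:supermin}, then either both $K$ and $L$ are symmetric,
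  or $K|E$ and $L|E$ are homothetic and nonsymmetric for some $E$.
\end{theorem}
\begin{proof}
  The function $F_\Delta(K|E)$ is jointly continuous and the
  Grassmannian is compact, so the minimum is attained and $F_*$ is
  continuous. For an invertible $A$, the set $(AK)|E$ is linearly
  isomorphic to $K|A^\top E$, which gives the affine invariance. If
  $F_*(K)=1$, then $o(K,\cdot)$ is linear on every plane through the
  origin, hence linear on $\R^d$, and $K$ is symmetric. The converse
  is clear.

  Choose $E$ that attains the minimum for $K+L$. By
  Theorem~\ref{thr:plane},
  \begin{displaymath}
    F_*(K+L)=F_\Delta(K|E+L|E)\geq\min\{F_\Delta(K|E),F_\Delta(L|E)\}
    \geq\min\{F_*(K),F_*(L)\}.
  \end{displaymath}
  If the two ends are equal and less than one, the equality case of
  Theorem~\ref{thr:plane} shows that $K|E$ and $L|E$ are homothetic
  and nonsymmetric.
\end{proof}

\section{Classical measures}
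\label{sec:classical}

The \emph{Kovner--Besicovitch} and \emph{Estermann} measures are
\begin{displaymath}
  F_{\mathrm{KB}}(K)=\max_{C\subset K}\frac{V(C)}{V(K)},\qquad
  F_{\mathrm{E}}(K)=\max_{C\supset K}\frac{V(K)}{V(C)},
\end{displaymath}
where $C$ is a symmetric convex body. The \emph{Winternitz} measure
$F_{\mathrm{W}}(K)$ is the maximum over $z\in K$ of the least ratio of
the volumes into which a hyperplane through $z$ divides $K$, see
\cite{gru63}. If
\begin{align*}
  D_K(u,t)&=V(\{x\in K:\;\langle x,u\rangle\leq t\})
  -V(\{x\in K:\;\langle x,u\rangle\geq t\}),\\
  \beta(K)&=\min_{z\in K}\;\max_{u\neq0}\;
  |D_K(u,\langle z,u\rangle)|/V(K),
\end{align*}
then $F_{\mathrm{W}}=(1-\beta)/(1+\beta)$. A hyperplane through the
centre of a symmetric body bisects its volume, whence
\begin{equation}
  \label{eq:beta}
  \beta\leq 1-F_{\mathrm{KB}},\qquad \beta\leq F_{\mathrm{E}}^{-1}-1.
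\end{equation}

\begin{theorem}
  \label{thr:classical}
  None of $F_{\mathrm{KB}}$, $F_{\mathrm{E}}$ and $F_{\mathrm{W}}$ is
  superminimal for any $d\geq2$. The measure $F_\Delta$ is
  superminimal if and only if $d=2$. In each negative case,
  \eqref{eq:supermin} fails with a symmetric $L$.
\end{theorem}
\begin{proof}
  For $a,a'\in[0,1/2]$, consider the cube with two opposite corners
  cut off,
  \begin{displaymath}
    P(a,a')=\{x\in[0,1]^d:\; a\leq x_1+\cdots+x_d\leq d-a'\}.
  \end{displaymath}
  Its volume is $1-(a^d+a'^d)/d!$. Its support function equals
  $\sum u_i-a'\min u_i$ if all $u_i$ are positive, $-a\min|u_i|$ if
  all are negative, and $\sum\max\{u_i,0\}$ otherwise. In particular,
  the support function is affine in $(a,a')$. For a small $\eps>0$,
  let
  \begin{displaymath}
    K=P(0,2\eps),\qquad L=P(\tfrac12,\tfrac12),\qquad
    M=\tfrac12(K+L)=P(\tfrac14,\tfrac14+\eps).
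  \end{displaymath}
  The body $L$ is symmetric. The body $K$ lies between the symmetric
  bodies $P(2\eps,2\eps)$ and $[0,1]^d$, so that, using
  \eqref{eq:beta} for $F_{\mathrm{W}}$,
  \begin{equation}
    \label{eq:K-small}
    1-F(K)=O(\eps^d)
  \end{equation}
  for each of the four measures.

  The central symmetral of $M$ is a translate of
  $P(\frac14+\frac\eps2,\frac14+\frac\eps2)$. Hence,
  \begin{displaymath}
    V(\Delta M)-V(M)=\frac{1}{d!}\Big((\tfrac14)^d+(\tfrac14+\eps)^d
    -2(\tfrac14+\tfrac\eps2)^d\Big)\geq c\,\eps^2
  \end{displaymath}
  with $c>0$ depending only on $d$. If $d\geq3$, a comparison with
  \eqref{eq:K-small} yields $F_\Delta(K+L)<F_\Delta(K)$ for small
  $\eps$. The case $d=2$ is Theorem~\ref{thr:plane}.

  For the other three measures, by \eqref{eq:beta} and
  \eqref{eq:K-small}, it suffices to bound $\beta(M)$ from below by a
  positive multiple of $\eps$. The number
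  $\delta=((\frac14+\eps)^d-(\frac14)^d)/d!$ is of exact order $\eps$.
  Let $\one=(1,\dots,1)$, and let $f$ be the density of the sum of $d$
  independent random variables uniformly distributed on $[0,1]$. For
  $t$ in fixed neighbourhoods of $1/2$ and $d/2$, respectively,
  \begin{displaymath}
    D_M(e_i,t)=2t-1+\delta,\qquad
    D_M(\one,t)=2\int_{d/2}^t f(y)\,dy+\delta.
  \end{displaymath}
  The density $f$ is continuous, is maximal at $d/2$, and is not
  constant on $[0,d]$. Thus, $\kappa=d\cdot f(d/2)>1$, and we can fix
  $\theta\in(0,1)$ with $\kappa(1-\theta)>1+\theta$.

  Suppose that $|D_M(u,\langle z,u\rangle)|\leq\theta\delta$ for some
  $z$ and all $u\neq0$. Since $D_M(u,t)$ is nondecreasing in $t$, the
  choice $u=e_i$ gives $z_i\leq\frac12-\frac12(1-\theta)\delta$ for
  each $i$. Consequently,
  \begin{displaymath}
    D_M(\one,\langle z,\one\rangle)
    \leq D_M\big(\one,\tfrac d2-\tfrac d2(1-\theta)\delta\big)
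    =\delta\big(1-\kappa(1-\theta)+o(1)\big)<-\theta\delta
  \end{displaymath}
  for small $\eps$, which is a contradiction. As $V(M)\leq1$, we
  conclude that $\beta(M)\geq\theta\delta$.
\end{proof}

\end{document}
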